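\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{A Short Proof of Ballistic Motion in the One-Dimensional
Quasi-Periodic Discrete Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q(t)$ be a non-zero solution of
$$\ii\dot q_n=-(q_{n+1}+q_{n-1})+V(\theta+n\omega)q_n,\quad n\in\Z,$$
where $\omega\in\R^d$ is Diophantine and $V$ is small and analytic on $\T^d$.
Z.~Zhao proved that, for every $\theta$, the diffusion norm
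$\|q(t)\|_D=(\sum_n n^2|q_n(t)|^2)^{1/2}$ grows linearly in $t$ if it is finite at $t=0$.
We give a short proof, which also shows that $t^{-1}\|q(t)\|_D$ converges.
Beyond the standard KAM theorem at a fixed energy, it uses only the spectral theorem and
elementary real analysis.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

Let $\T=\R/2\pi\Z$. We study the equation
\begin{equation}\label{eq}
\ii\dot q_n=(H_\theta q)_n:=-(q_{n+1}+q_{n-1})+V(\theta+n\omega)q_n,\quad n\in\Z.
\end{equation}
Here $V:\T^d\to\R$ extends analytically to $\{|\Im z|<r\}$, $r\le1$, with supremum norm
$|V|_r$ there. The frequency $\omega\in\R^d$ satisfies, for some $\gamma>0$ and $\tau>d-1$,
\begin{equation}\label{dio}
{\rm dist}\Big(\frac{\la m,\omega\ra}{2},\,\pi\Z\Big)>\frac{\gamma}{|m|^\tau},
\quad m\in\Z^d\setminus\{0\}.
\end{equation}
The spreading of a solution is measured by the diffusion norm
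$$\|q\|_D:=\|Xq\|,\qquad (Xq)_n:=nq_n,$$
where $\|\cdot\|$ is the $\ell^2$-norm.

This quantity grows at most linearly in time, and the motion is called ballistic when it does
grow linearly. Simon \cite{Simon90} showed that pure point spectrum excludes ballistic motion.
Absolutely continuous spectrum implies it in a time-averaged sense, by the
Guarneri--Combes--Last theorem \cite{Last}. For periodic potentials no average is needed, as
shown by Asch--Knauf \cite{AK} and Damanik--Lukic--Yessen \cite{DLY}.

For (\ref{eq}) with small $V$, Kachkovskiy \cite{K} computed the asymptotic velocity along a
sequence of times, for almost every $\theta$. Z.~Zhao \cite{Zhao} proved ballistic motion for
every $\theta$ and all large times. His proof follows the Bloch waves and their energy
derivatives through the KAM iteration, and estimates oscillatory integrals over the spectrum.
Ge--Kachkovskiy \cite{GK} later proved, in a setting that includes this one, that the
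asymptotic velocity operator exists, and expressed it through the density of states. Their
proof uses Aubry duality and localization estimates for the dual operator, then a continuity
argument to pass from almost every phase to every phase. Their global result also requires an
integral bound on the norms of the conjugacies.

The purpose of this paper is to give a simpler proof of Zhao's theorem. Let $\rho(E)$ be the
rotation number (see Subsection \ref{sec-op}). Put $v(E)=1/\rho'(E)$ where $\rho'(E)$ exists and
lies in $(0,\infty)$, and $v(E)=0$ elsewhere.

\begin{Theorem}\label{main}
There is $\varepsilon_*=\varepsilon_*(\gamma,\tau,r)\in(0,1)$ with the following property.
If $\varepsilon_0:=|V|_r<\varepsilon_*$, then for every $\theta\in\T^d$ and every solution of
(\ref{eq}) with $q(0)\ne0$ and $\|q(0)\|_D<\infty$,
$$\lim_{t\to\infty}t^{-1}\|q(t)\|_D=C,\qquad\text{where}\quad
0<C:=\|v(H_\theta)q(0)\|\le2\|q(0)\|.$$
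\end{Theorem}

Theorem 1 of \cite{Zhao} asserts that the lower and upper limits of $t^{-1}\|q(t)\|_D$ lie
between $C/(1+\varepsilon_0^\zeta)$ and $C/(1-\varepsilon_0^\zeta)$, for some $0<C<3\|q(0)\|$
and a numerical $\zeta\in(0,1)$. It follows from Theorem \ref{main}, with any $\zeta$.
The existence and the value of the limit are already contained in \cite{GK}; our contribution
is the proof.

\medskip
\noindent{\bf Idea of proof.}
Take $k=\rho(E)$ as the spectral variable and write $E=\cE(k)$. After expanding the Bloch waves
in Fourier series, a solution becomes a sum of free wave packets,
$$q_n(t)=\sum_{\pm,\,m}e^{\ii n\la m,\omega\ra/2}
\int e^{\pm\ii nk}\,e^{-\ii t\cE(k)}c_{\pm,m}(k)\,dk .$$
Applying $X$ would differentiate the amplitudes $c_{\pm,m}$, which are very irregular.
We apply the bounded operator $\cos(aX/t)$ instead. It only translates $k$ by $\pm a/t$.
As $t\to\infty$, this has no effect on an $L^2$ amplitude, and it changes the phase $t\cE(k)$ by
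$\pm a\cE'(k)$. So it suffices that the amplitudes be measurable and that $\cE$ be
differentiable almost everywhere. Letting $a\to0$ recovers the second moment. The phase $\theta$
stays fixed throughout this argument, and no orthogonality between the packets is needed.

Realizing the characteristic function of $X/t$ as a shift in momentum is a standard device for
translation-invariant quantum walks; see \cite{AVWW}. The idea of exhausting the spectrum by
sets on which the Fourier coefficients of the Bloch waves are uniformly summable comes from
\cite{GK}. The only deep result we quote is the KAM theorem of Eliasson and Hadj Amor
(Theorem \ref{kam}), which is also the starting point of \cite{Zhao}. In particular, the
absolute continuity of the spectrum for every $\theta$ is proved below, and no result of
\cite{Zhao} or \cite{GK} is used.

\section{Preliminaries and notations}

\subsection{Spectral measures, cocycle and rotation number}\label{sec-op}

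Assume $|V|_r<1$. The spectrum of $H_\theta$ does not depend on $\theta$; we denote it by
$\sigma(H)\subset[-3,3]$. Let $(e_n)$ be the canonical basis of $\ell^2(\Z)$, and let
$\mu_\theta(S)=\|\one_S(H_\theta)e_0\|^2$. By translation,
\begin{equation}\label{cov}
\|\one_S(H_\theta)e_n\|^2=\mu_{\theta+n\omega}(S).
\end{equation}
We call a Borel set $S\subset\R$ {\bf negligible} if $\mu_\theta(S)=0$ for every $\theta$.
In that case $\one_S(H_\theta)=0$ for every $\theta$, by (\ref{cov}).

The equation $H_\theta u=Eu$ is equivalent to the Schr\"odinger cocycle
$$\begin{pmatrix}u_{n+1}\\u_n\end{pmatrix}
=A_E(\theta+n\omega)\begin{pmatrix}u_n\\u_{n-1}\end{pmatrix},\qquad
A_E(\theta)=\begin{pmatrix}V(\theta)-E&-1\\1&0\end{pmatrix}.$$
With $d\theta$ the normalized Haar measure, put
\begin{equation}\label{rho}
\rho(E)=\pi\int_{\T^d}\mu_\theta((-\infty,E])\,d\theta .
\end{equation}
We recall two classical facts \cite{DS,Herman,JM}. First, $\rho$ is a continuous non-decreasing
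map of $\R$ onto $[0,\pi]$, and it is the {\bf rotation number} of $A_E$. Second, let $R_x$ be
the rotation by the angle $x$, and let $2\T=\R/4\pi\Z$. A continuous
$Z:(2\T)^d\to SL(2,\R)$ is homotopic to $\theta\mapsto R_{\la l,\theta\ra/2}$ for some
$l\in\Z^d$, and the cocycle $Z(\cdot+\omega)^{-1}A_EZ$ then has rotation number
$\rho(E)-\la l,\omega\ra/2$ modulo $2\pi$.

\subsection{Upper bounds on the moments}

\begin{Lemma}\label{moments}
Let $q(t)=e^{-\ii tH_\theta}q$, $t\ge0$. If $\|q\|_D<\infty$, then
\begin{equation}\label{upper}
\|q(t)\|_D\le\|q\|_D+2t\|q\|.
\end{equation}
If $q$ is finitely supported, then $\|X^2q(t)\|=O(t^2)$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
For $p=1,2$, the operator $H_\theta$ is bounded on the domain of $X^p$ with the graph norm.
Duhamel's formula gives
$\|X^pq(t)\|\le\|X^pq\|+\int_0^t\|[X^p,H_\theta]q(t')\|\,dt'$. We have
$$([X,H_\theta]u)_n=u_{n+1}-u_{n-1},\qquad
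([X^2,H_\theta]u)_n=(2n+1)u_{n+1}-(2n-1)u_{n-1}.$$
The norms of these vectors are at most $2\|u\|$ and $4\|Xu\|+2\|u\|$, and both claims follow.
\end{proof}

\subsection{Notations}

\noindent 1) For $m\in\Z^d$, we write $\la m\ra=\la m,\omega\ra/2$.

\smallskip
\noindent 2) $\cD$ is the set of $E\in\sigma(H)$ whose rotation number is Diophantine with
respect to $\omega$. This means that, for some $\kappa,\nu>0$ depending on $E$,
$${\rm dist}(\rho(E)-\la m\ra,\pi\Z)\ge\kappa(1+|m|)^{-\nu},\quad m\in\Z^d.$$

\noindent 3) For a matrix-valued function $Z$, $|Z|$ is the supremum of its operator norm on
the real torus. If $Z$ takes values in $SL(2,\R)$, then $|Z^{-1}|=|Z|$.

\smallskip
\noindent 4) The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $V$ and
$\omega$. A subscript, as in $\lesssim_E$, indicates a further dependence.

\section{Reducibility and its applications}

\subsection{The KAM theorem}

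The following theorem is due to Eliasson \cite{E92} in the continuous case and to Hadj Amor
\cite{HA} in the discrete case. It concerns one energy at a time, and says nothing about how
$Z$ and $B$ vary with $E$.

\begin{Theorem}\label{kam}
There is $\varepsilon_*=\varepsilon_*(\gamma,\tau,r)\in(0,1)$ such that the following holds if
$|V|_r<\varepsilon_*$.
\begin{itemize}
\item[(1)] For every $E\in\sigma(H)$ and $\delta\in(0,1]$, there are a continuous
$Z:(2\T)^d\to SL(2,\R)$ and $B\in SL(2,\R)$ with
$$|Z|\le\delta^{-1/20},\qquad |B|\lesssim1,\qquad
|Z(\cdot+\omega)^{-1}A_EZ-B|\lesssim\delta .$$
\item[(2)] For every $E\in\cD$, there are an analytic $Z:(2\T)^d\to SL(2,\R)$ and
$B\in SL(2,\R)$ with $Z(\cdot+\omega)^{-1}A_EZ=B$.
\end{itemize}
\end{Theorem}

Part (1) is usually stated along a sequence of scales; a convenient reference is
\cite[Proposition 3.1 and its proof]{XZ}, which iterates \cite[Proposition 3.1]{CCYZ}. Write
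$A_E=B_0e^{f_0}$ with
$B_0=\left(\begin{smallmatrix}-E&-1\\1&0\end{smallmatrix}\right)$ and
$f_0=\left(\begin{smallmatrix}0&0\\-V&0\end{smallmatrix}\right)$. That result gives numbers
$\varepsilon_*=\eta_0>\eta_1>\cdots\to0$ and conjugacies $Z_j$ from $A_E$ to $B_je^{f_j}$, with
$$|f_j|\le\eta_j,\qquad |Z_j|\le\eta_{j-1}^{-1/800},\qquad |B_j|\le2|B_0|.$$
To get (1), choose $j$ with $\eta_j<\delta\le\eta_{j-1}$, or take $Z={\rm Id}$ and $B=B_0$ if
$\delta>\eta_0$. The smallness threshold also involves $|B_0|$ and $d$, but $|E|\le3$ and
$d<\tau+1$. From now on we assume $|V|_r<\varepsilon_*$.

\subsection{Application 1: Fourier expansion of the solutions}

Let $E\in\cD$, and take $Z$ and $B$ from Theorem \ref{kam}(2). The rotation number of $B$ is
$\xi=\rho(E)-\la l\ra$ for some $l\in\Z^d$, so $\xi\notin\pi\Z$. Hence $B$ is elliptic. After
multiplying $Z$ by a constant matrix we may, and always will, take $B=R_\xi$. Every solution of
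$H_\theta u=Eu$ then satisfies
\begin{equation}\label{floquet}
\begin{pmatrix}u_n\\u_{n-1}\end{pmatrix}
=Z(\theta+n\omega)R_{n\xi}Z(\theta)^{-1}\begin{pmatrix}u_0\\u_{-1}\end{pmatrix}.
\end{equation}
Expanding the analytic function $Z$ in a Fourier series, we obtain
\begin{equation}\label{bloch}
u_n=\sum_{s=\pm1}\sum_{m\in\Z^d}b_{s,m}\,e^{\ii n(s\rho(E)+\la m\ra)},\qquad
\sup_{s,m}\,(1+|m|)^{d+1}|b_{s,m}|<\infty .
\end{equation}

\subsection{Application 2: absolute continuity in the rotation number}

As in \cite{E92,Avila}, we discard the resonant energies by comparing an upper bound for
$\mu_\theta$ with a lower bound for the increments of $\rho$. Any power laws will do, so both
bounds have short proofs. The estimates of the first lemma are known: see \cite{AJ,XZ} for the
first, with the sharp exponent $1/2$, and \cite{Simon96} for the second.

\begin{Lemma}\label{lem-up}
Let $\theta\in\T^d$, $0<\delta\le1$ and $I=[E-\delta,E+\delta]$. Then
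$$\mu_\theta(I)\lesssim\delta^{1/5}\ \text{ if }E\in\sigma(H),\qquad
\mu_\theta(I)\lesssim_E\delta\ \text{ if }E\in\cD.$$
\end{Lemma}

\begin{proof}
Suppose $\mu_\theta(I)>0$, and let $\phi=\mu_\theta(I)^{-1/2}\one_I(H_\theta)e_0$. Then
$\|\phi\|=1$, $\|(H_\theta-E)\phi\|\le\delta$ and $\phi_0=\mu_\theta(I)^{1/2}$.
With $Z$ and $B$ from either part of Theorem \ref{kam}, put
$$Y_n=Z(\theta+n\omega)^{-1}\begin{pmatrix}\phi_n\\\phi_{n-1}\end{pmatrix},\qquad
W_n=Y_{n+1}-BY_n .$$
The vectors $(\phi_n,\phi_{n-1})$ satisfy the cocycle equation up to an error of $\ell^2$-norm
at most $\delta$. Therefore
$$\|Y\|\le\sqrt2\,|Z|,\qquad\|W\|\lesssim|Z|\delta,\qquad\mu_\theta(I)\le|Z|^2|Y_0|^2 .$$

If $E\in\cD$, use part (2). Since $B$ is a rotation, the second estimate follows from
$$|Y_0|^2=\sum_{n\ge0}\big(|BY_n|^2-|Y_{n+1}|^2\big)\le2\|Y\|\|W\|\lesssim|Z|^2\delta .$$

For any $E\in\sigma(H)$, use part (1). The Fourier series
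$\hat Y(x)=\sum_nY_ne^{-\ii nx}$ satisfies $(e^{\ii x}-B)\hat Y=\hat W$. The set of
$x\in[0,2\pi]$ for which $e^{\ii x}$ is within $h$ of an eigenvalue of $B$ has measure
$\lesssim h$. Outside this set $|\det(e^{\ii x}-B)|\ge h^2$, so
$|\hat Y(x)|\lesssim h^{-2}|\hat W(x)|$. We apply the Cauchy--Schwarz inequality on this set and
on its complement, with $h=\delta^{2/5}$:
$$|Y_0|\le\frac1{2\pi}\int_0^{2\pi}|\hat Y|\,dx
\lesssim h^{1/2}\|Y\|+h^{-2}\|W\|\lesssim|Z|\delta^{1/5}.$$
Thus $\mu_\theta(I)\lesssim|Z|^4\delta^{2/5}\le\delta^{1/5}$.
\end{proof}

\begin{Lemma}\label{lem-low}
Let $0<\delta\le1$ and $\Delta=\rho(E+\delta)-\rho(E-\delta)$. Then
$$\Delta\gtrsim\delta^{d+2}\ \text{ if }E\in\sigma(H),\qquad
\Delta\gtrsim_E\delta\ \text{ if }E\in\cD.$$
\end{Lemma}

\begin{proof}
Suppose that, for each $\theta$ in a set $\Omega\subset\T^d$ of measure $|\Omega|$, there is
$\phi\neq0$ with
\begin{equation}\label{trial}
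{\rm supp}\,\phi\subset[1,L],\qquad\|(H_\theta-E)\phi\|\le\tfrac\delta2\|\phi\| .
\end{equation}
For $P=\one_{[E-\delta,E+\delta]}(H_\theta)$ we have $\|(1-P)\phi\|\le\frac12\|\phi\|$, and so
$$\frac34\le\frac{\|P\phi\|^2}{\|\phi\|^2}\le\sum_{n=1}^L\|Pe_n\|^2 .$$
Integrating over $\Omega$ and using (\ref{cov}) and (\ref{rho}), we get $\Delta\ge|\Omega|/L$.
It remains to find such vectors.

Let $E\in\cD$. For any $\theta$, take the solution of $H_\theta u=Eu$ with
$(u_0,u_{-1})=(1,0)$. By (\ref{floquet}), $|Z|^{-2}\le|(u_n,u_{n-1})|\le|Z|^2$. For $L\ge8$, the
vector $\phi_n=\max\{0,\min(n,L-n)\}\,u_n$ satisfies $\|\phi\|^2\gtrsim_EL^3$ and
$\|(H_\theta-E)\phi\|^2\lesssim_EL$. So (\ref{trial}) holds with $\Omega=\T^d$ and some
$L\lesssim_E\delta^{-1}$.

Now let $E\in\sigma(H)$ and $L=\lceil160\,\delta^{-2}\rceil$. Fix a phase $\theta_0$ and a unit
vector $\psi$ with $\|(H_{\theta_0}-E)\psi\|^2\le1/L$. Let $\chi_j$ be the indicator function of
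$[j+1,j+L]$. Then
$$\|[H_{\theta_0},\chi_j]\psi\|^2
=|\psi_j|^2+|\psi_{j+1}|^2+|\psi_{j+L}|^2+|\psi_{j+L+1}|^2,$$
and consequently
$$\sum_{j\in\Z}\|(H_{\theta_0}-E)\chi_j\psi\|^2\le2+8,\qquad
\sum_{j\in\Z}\|\chi_j\psi\|^2=L .$$
Hence some $\chi_j\psi\ne0$ satisfies
$\|(H_{\theta_0}-E)\chi_j\psi\|\le\frac\delta4\|\chi_j\psi\|$. Translate this vector to $[1,L]$.
Since $V$ is Lipschitz, the translate satisfies (\ref{trial}) for all $\theta$ in a ball $\Omega$
of radius $\gtrsim\delta$ about $\theta_0+j\omega$. Thus $\Delta\gtrsim\delta^{d+2}$.
\end{proof}

Let $\Sigma$ be the Borel set of those $E\in\cD$ at which $\rho'(E)$ exists and lies in
$(0,\infty)$.

\begin{Proposition}\label{ac}
The set $\R\setminus\Sigma$ is negligible. So is $\rho^{-1}(N)$, for every Borel set $N$ of zero
Lebesgue measure.
\end{Proposition}

\begin{proof}
Let $\beta=\frac1{5(d+2)}$. We first show that, for every interval $J$,
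\begin{equation}\label{holder}
\mu_\theta(\rho^{-1}(J))\lesssim|J|^\beta .
\end{equation}
We may assume that $|J|$ is small and positive. Let $\delta$ be a large constant times
$|J|^{1/(d+2)}$. By Lemma \ref{lem-low}, the interval $\rho^{-1}(J)$ contains no
$[E-\delta,E+\delta]$ with $E\in\sigma(H)$. So $\sigma(H)\cap\rho^{-1}(J)$ is covered by two
intervals of length $\delta$, and Lemma \ref{lem-up} gives (\ref{holder}).

Take $\nu=(d+1)/\beta$ and $0<\kappa<1$. If $E\in\sigma(H)\setminus\cD$, then $\rho(E)$ is within
$\kappa(1+|m|)^{-\nu}$ of $\la m\ra+\pi\Z$ for some $m$. For each $m$, this confines $\rho(E)$ to
at most two subintervals of $[0,\pi]$. By (\ref{holder}),
$$\mu_\theta(\R\setminus\cD)\lesssim\kappa^\beta\sum_{m\in\Z^d}(1+|m|)^{-d-1}.$$
Letting $\kappa\to0$, we see that $\R\setminus\cD$ is negligible.

The singular part of a measure is carried by the points where its symmetric derivative is
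infinite \cite[Theorem 7.15]{Rudin}. By Lemma \ref{lem-up}, $\mu_\theta$ has no such point in
$\cD$, so it is absolutely continuous. The monotone function $\rho$ has a finite derivative
almost everywhere, and by Lemma \ref{lem-low} this derivative cannot vanish on $\cD$. Thus
$\R\setminus\Sigma$ is negligible.

Finally, $\rho$ maps the measure $d\rho$ to Lebesgue measure on $[0,\pi]$. If $|N|=0$, then
$$\int_{\rho^{-1}(N)}\rho'\,dE\le\int_{\rho^{-1}(N)}d\rho=0 .$$
So $\Sigma\cap\rho^{-1}(N)$ has zero Lebesgue measure, and $\rho^{-1}(N)$ is negligible.
\end{proof}

\section{Proof of ballistic motion}

In this section $\theta\in\T^d$ is arbitrary and fixed, and $H=H_\theta$.

\subsection{Decomposition into free wave packets}

Put $\cE(k)=\min\{E:\rho(E)=k\}$ for $0<k<\pi$, and $\cE(k)=0$ for other $k\in\R$.
If $E\in\Sigma$, then $\rho$ takes the value $\rho(E)$ only at $E$, because $\rho'(E)>0$. Hence
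$0<\rho(E)<\pi$, $\cE(\rho(E))=E$, and $\cE$ is continuous at $\rho(E)$. Since
$\rho(\cE(k))=k$ on $(0,\pi)$, it follows that
\begin{equation}\label{group}
\cE'(k)=v(\cE(k))\quad\text{for all }k\in K:=\rho(\Sigma)=(0,\pi)\cap\cE^{-1}(\Sigma).
\end{equation}

For $s=\pm1$, $m\in\Z^d$ and compactly supported $g\in L^2(\R)$, define
$$(U_{s,m}g)_n=\int_\R e^{\ii n(sk+\la m\ra)}g(k)\,dk .$$
By Parseval's identity,
\begin{equation}\label{parseval}
\|U_{s,m}g\|=\sqrt{2\pi}\,\|g\|_{L^2}\quad\text{if }\
{\rm supp}\,g\subset[-\tfrac\pi2,\tfrac{3\pi}2].
\end{equation}

\begin{Lemma}\label{packets}
For each $q$ in a dense subset of $\ell^2(\Z)$, there are functions $c_{s,m}$, vanishing outside
$K$, such that $\sum_{s,m}\|c_{s,m}\|_{L^2}<\infty$ and, for every bounded Borel function $f$,
\begin{equation}\label{rep}
f(H)q=\sum_{s,m}U_{s,m}\big((f\circ\cE)\,c_{s,m}\big).
\end{equation}
\end{Lemma}

\begin{proof}
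Let $p\in\ell^2(\Z)$. By Proposition \ref{ac}, the complex measure
$N\mapsto(\one_{\rho^{-1}(N)}(H)p)_n$ is absolutely continuous and is carried by $K$. Let $w_n$
be its density. Since $\cE\circ\rho$ is the identity on $\Sigma$,
\begin{equation}\label{density}
(f(H)p)_n=\int_Kf(\cE(k))\,w_n(k)\,dk
\end{equation}
for every Borel function $f$ bounded on $[-3,3]$. We can compute $Hf(H)p$ either by applying $H$
to (\ref{density}) or by replacing $f(E)$ with $Ef(E)$. Comparing the two results for
$f=\one_{\rho^{-1}(N)}$, with $N$ arbitrary, we see that the sequence $w(k)=(w_n(k))_n$ solves
$Hw(k)=\cE(k)w(k)$ for almost every $k\in K$. For these $k$, (\ref{bloch}) gives
$$w_n(k)=\sum_{s,m}b_{s,m}(k)\,e^{\ii n(sk+\la m\ra)},\qquad
M(k):=\sup_{s,m}\,(1+|m|)^{d+1}|b_{s,m}(k)|<\infty .$$
For all but countably many $k$, the frequencies $sk+\la m\ra$ are distinct modulo $2\pi$, and then
$$b_{s,m}(k)=\lim_{L\to\infty}\frac1L\sum_{n=1}^Lw_n(k)\,e^{-\ii n(sk+\la m\ra)} .$$
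Thus $b_{s,m}$ and $M$ are Borel functions on a Borel set $K'\subset K$ of full measure in $K$.

Let $K_j=\{k\in K':M(k)\le j\}$ and $q^{(j)}=\one_{\rho^{-1}(K_j)}(H)p$. By Proposition \ref{ac},
$q^{(j)}\to p$. The functions $c_{s,m}=\one_{K_j}b_{s,m}$ are bounded by $j(1+|m|)^{-d-1}$, so
their $L^2$-norms are summable. Applying (\ref{density}) to $f\one_{\rho^{-1}(K_j)}$ and
integrating term by term, we get (\ref{rep}) for $q=q^{(j)}$.
\end{proof}

\subsection{The asymptotic speed}

\begin{Lemma}\label{cos}
For every $q\in\ell^2(\Z)$ and $a>0$,
$$\lim_{t\to\infty}\big\|\cos(aX/t)\,e^{-\ii tH}q-e^{-\ii tH}\cos(av(H))\,q\big\|=0 .$$
\end{Lemma}

\begin{proof}
All the operators involved have norm at most $1$, so we may take $q$ as in Lemma \ref{packets}.
Let $h=a/t$, with $t$ so large that $h\le\pi/2$. By a change of variables,
$$\cos(hX)\,U_{s,m}g=U_{s,m}\Big(\frac{g(\cdot+h)+g(\cdot-h)}2\Big).$$
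Apply (\ref{rep}) with $f(E)=e^{-\ii tE}$ and with $f(E)=e^{-\ii tE}\cos(av(E))$. By
(\ref{parseval}), the norm in the statement is at most
\begin{equation}\label{sum}
\frac{\sqrt{2\pi}}2\sum_{s,m}\sum_\pm
\big\|e^{-\ii t\cE(\cdot\pm h)}c_{s,m}(\cdot\pm h)
-e^{-\ii t\cE\mp\ii a\,v\circ\cE}c_{s,m}\big\|_{L^2}.
\end{equation}
With $c=c_{s,m}$, each norm in (\ref{sum}) is at most
$$\|c(\cdot\pm h)-c\|_{L^2}
+\big\|\big(e^{-\ii t(\cE(\cdot\pm h)-\cE)}-e^{\mp\ii a\,v\circ\cE}\big)c\big\|_{L^2}.$$
The first term tends to $0$ because translation is continuous in $L^2$. The second tends to $0$
by dominated convergence, since (\ref{group}) gives
$t(\cE(k\pm h)-\cE(k))\to\pm a\,v(\cE(k))$ for every $k\in K$. Each norm in (\ref{sum}) is also
at most $2\|c_{s,m}\|_{L^2}$, which is summable. Hence (\ref{sum}) tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $q=q(0)$, and let $\mu^q$ be its spectral measure for $H$. The function
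$F_a(x)=2a^{-2}(1-\cos ax)$ satisfies
\begin{equation}\label{taylor}
0\le F_a(x)\le x^2\le F_a(x)+\frac{a^2x^4}{12}.
\end{equation}
By Lemma \ref{cos},
$$\lim_{t\to\infty}\la F_a(X/t)q(t),q(t)\ra=I_a:=\int F_a(v(E))\,d\mu^q(E).$$

Suppose first that $q$ is finitely supported. By Lemma \ref{moments}, $t^{-4}\|X^2q(t)\|^2$ is
bounded for $t\ge1$, say by $c_q$. So (\ref{taylor}) gives
$$I_a\le\liminf_{t\to\infty}t^{-2}\|q(t)\|_D^2
\le\limsup_{t\to\infty}t^{-2}\|q(t)\|_D^2\le I_a+c_qa^2 .$$
As $a\to0$, we have $I_a\to\int v^2\,d\mu^q$, by Fatou's lemma and the bound $F_a(v)\le v^2$.
Therefore $t^{-2}\|q(t)\|_D^2\to\int v^2\,d\mu^q$. By (\ref{upper}), this limit is at most
$4\|q\|^2$. The self-adjoint operator $v(H)$ is thus bounded by $2$ on a dense subspace, so
$\|v(H)\|\le2$, and we have shown that
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{-1}\|q(t)\|_D=\|v(H)q\| .
\end{equation}

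Now suppose only that $\|q\|_D<\infty$. Let $q^L$ be the restriction of $q$ to $[-L,L]$. By
(\ref{upper}),
$$\limsup_{t\to\infty}\,t^{-1}\big|\,\|q(t)\|_D-\|e^{-\ii tH}q^L\|_D\big|\le2\|q-q^L\| .$$
Letting $L\to\infty$ extends (\ref{limit}) to $q$. Finally, $v>0$ on $\Sigma$, and $\Sigma$
carries $\mu^q$ by Proposition \ref{ac}. Hence $0<\|v(H)q\|\le2\|q\|$ whenever $q\ne0$. \qed

\end{document}
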